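\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,enumerate}

\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\length}{length}
\newcommand\F{\mathbb F}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\J{\mathbb J}
\newcommand\cO{\mathcal O}
\newcommand\cL{\mathcal L}
\newcommand\cI{\mathcal I}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem*{conj}{Conjecture}

\begin{document}
\title{On a conjecture of Karemaker and Yu}
\author{Claude}
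\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathscr S_g^{\mathrm{eo}}$ be the union of the supersingular Ekedahl--Oort strata in the moduli space of $g$-dimensional principally polarized abelian varieties in characteristic $p$.
Karemaker and Yu stratified $\mathscr S_g^{\mathrm{eo}}$ by relative endomorphism algebras and conjectured that their stratification refines the $\J$-stratification of Chen and Viehmann.
We show that, for every $p$, the conjecture is true if $g\le5$ and false if $g\ge6$.
We also give a corrected statement: the analogous stratification by $d$-linear forms, which is that of Karemaker and Yu when $d=2$, refines the $\J$-stratification if and only if $d\ge\lfloor g/2\rfloor$.
Finally, as $g\to\infty$, the maximal stratum of Karemaker and Yu alone meets $p^{\Theta(g^4)}$ orbits of $\J$-strata, uniformly in $p$.
\end{abstract}

\section{Introduction}
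\label{introduction}

Let $p$ be a prime, let $g\ge2$, and put $k=\overline{\F}_p$, $q=p^2$ and $r=\lfloor\frac g2\rfloor$.
Inside the moduli space of $g$-dimensional principally polarized abelian varieties over $k$, consider the supersingular locus $\mathscr S_g$ and the union $\mathscr S_g^{\mathrm{eo}}$ of the Ekedahl--Oort strata contained in it.
By the work of Harashita \cite{Harashita10} and Hoeve \cite{Hoeve10}, every irreducible component of $\mathscr S_g^{\mathrm{eo}}$ has a finite cover by the variety $\cL$ of Lagrangian subspaces of $V_0\otimes_{\F_q}k$, where $V_0$ is a symplectic space of dimension $2r$ over $\F_q$.
This paper compares two stratifications of $\cL$, one arithmetic and one group-theoretic.

The first comes from the study of endomorphism rings and masses of supersingular abelian varieties.
The mass strata of $\mathscr S_g$ were described by C.-F.~Yu and J.-D.~Yu \cite{YY09} for $g=2$, and by Karemaker, Yobuko and Yu \cite{KYY21} for $g=3$.
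For arbitrary $g$, Karemaker and Yu \cite{KY24} attached to $W\in\cL$ its \emph{relative endomorphism algebra}
$$\End(V_0,W)=\{\alpha\in\End_{\F_q}(V_0)\mid\alpha(W)\subseteq W\},$$
and stratified $\cL$, and hence $\mathscr S_g^{\mathrm{eo}}$, by the conjugacy class of this algebra.
Their stratification refines the mass stratification, and it has an open dense stratum, called the maximal stratum.
They used this stratum to prove Oort's conjecture on generic automorphism groups for even $g$ and $p\ge5$.

The second comes from the Rapoport--Zink space.
A point $W\in\cL$ gives a Dieudonn\'e lattice $M_W$ in a fixed polarized supersingular isocrystal, that is, a point of an affine Deligne--Lusztig variety for $\GSp_{2g}$.
Let $\J$ be the group of symplectic similitudes of the isocrystal.
Chen and Viehmann \cite{CV18} put two lattices in the same \emph{$\J$-stratum} if they have the same relative position to every $\J$-translate of a superspecial base lattice.
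Their construction applies to all affine Deligne--Lusztig varieties and recovers several stratifications studied earlier; see \cite{CV18} and G\"ortz \cite{Gortz19}.
The group $\J$ permutes the $\J$-strata, and we write $W\sim_\J W'$ if the $\J$-strata of $M_W$ and $M_{W'}$ lie in one orbit.

For $g=2$, there are two orbits of $\J$-strata, the superspecial locus and its complement.
Karemaker and Yu observed that their stratification refines this decomposition, and stated the expectation that it refines the $\J$-stratification in general \cite[Remark 6.21]{KY24}.
In the above notation, this reads as follows.

\begin{conj}[Karemaker--Yu]
If $\End(V_0,W)$ and $\End(V_0,W')$ are conjugate under $\Sp(V_0)$, then $W\sim_\J W'$.
\end{conj}

We decide this conjecture for all $g$ and $p$.

\begin{thm}
\label{theorem A}
The conjecture holds if and only if $g\le5$.
If $g\ge6$, then there are points $W_2,\ldots,W_r\in\cL$ with $\End(V_0,W_c)=\F_q$ for every $c$ such that $W_c\not\sim_\J W_{c'}$ whenever $c\ne c'$.
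\end{thm}

Since all these counterexamples have the same algebra $\F_q$, they do not depend on the group under which conjugacy is taken.
Refining by the Ekedahl--Oort stratification does not rescue the conjecture either (cf.\ Remark \ref{EO remark}).

The threshold in Theorem \ref{theorem A} is explained by a more general result.
For $d\ge1$, let $\cI_d(W)$ be the space of $d$-linear forms on $V_0$ that vanish on $W$.
We call the decomposition of $\cL$ by the $\Sp(V_0)$-orbit of $\cI_d(W)$ the \emph{$d$-stratification}.
The $2$-stratification is that of Karemaker and Yu (cf.\ Lemma \ref{forms and endomorphisms}).

\begin{thm}
\label{theorem B}
Every $d$-stratum is contained in a single class for $\sim_\J$ if and only if $d\ge\lfloor\frac g2\rfloor$.
\end{thm}

For Theorems \ref{theorem A} and \ref{theorem B}, see Theorem \ref{positive}, Theorem \ref{negative} and Corollary \ref{refinement}.
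Our last result measures the failure of the conjecture for large $g$.

\begin{thm}
\label{theorem C}
Assume that $g\ge4$, and set $m=\lfloor\frac{r-2}{4}\rfloor$.
The number $n(g,p)$ of $\J$-orbits of $\J$-strata that meet the maximal stratum satisfies
$$p^{2m^4-28g^2}\le n(g,p)\le p^{g^4}.$$
\end{thm}

This is the case $d=2$ of Theorem \ref{count}.
The upper bound holds even for the number of all $\J$-strata meeting $\cL$.
So, up to a constant in the exponent, a single stratum of Karemaker and Yu meets as many orbits as there are $\J$-strata on all of $\cL$.

The proofs are elementary.
In \S\ref{reformulation}, we relate the $\J$-stratum of $M_W$ to the dimensions of the intersections of $W$ with $\F_q$-rational subspaces.
These dimensions are detected by determinants of size at most $r$, which gives the positive half of Theorem \ref{theorem B}.
For the other half, we show that a $d$-linear form that vanishes on every member of a certain Schubert variety vanishes on every Lagrangian.
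There are only finitely many forms over $\F_q$, so a general point of that Schubert variety lies in the maximal stratum.
This finiteness step is the one used for automorphism groups in \cite[\S3]{ST26}.
We are free to choose the Lagrangian that defines the Schubert variety.
A rational choice gives Theorem \ref{theorem A}, and suitable non-rational choices give Theorem \ref{theorem C}.
We do not determine whether $g^{-4}\log_pn(g,p)$ converges.

In \S\ref{preliminaries}, we define the two stratifications and translate the problem into linear algebra.
Theorems \ref{theorem A} and \ref{theorem B} are proved in \S\ref{section refinement}, and Theorem \ref{theorem C} in \S\ref{section count}.

\section{Preliminaries and reformulation}
\label{preliminaries}

The notation of \S\ref{introduction} remains in force, and $p=2$ is allowed throughout.
Varieties over $k$ are identified with their sets of $k$-points.

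\subsection{Notation}

Let $\psi$ be the standard unimodular alternating form on $\Z^{2r}$; we use the same letter for its extensions of scalars.
Set $V_0=\F_q^{2r}$ and $V=k^{2r}$.
Let $\Phi\colon V\to V$ raise each coordinate to the $q$-th power.
A subspace of $V$ is \emph{rational} if it is $\Phi$-stable, or equivalently if it is spanned by vectors of $V_0$.
A multilinear form on $V$ is \emph{rational} if it is the extension of an $\F_q$-valued multilinear form on $V_0$.
Let $\cL$ be the variety of Lagrangian subspaces of $V$, and let $\cL(\F_q)$ be the finite set of rational ones.

For $P\in\cL$ and $0\le c\le r$, consider the Schubert variety
$$\Sigma_c(P)=\{W\in\cL\mid\dim(W\cap P)\ge r-c\}.$$
Thus $\Sigma_0(P)=\{P\}$ and $\Sigma_r(P)=\cL$.

\begin{lemm}
\label{Schubert}
The set $\Sigma_c(P)$ is closed and irreducible.
If $c\ge1$, then it is not contained in $\Sigma_{c-1}(P')$ for any $P'\in\cL$.
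\end{lemm}
\begin{proof}
Consider the pairs $(H,W)$ in which $H\subseteq P$ has dimension $r-c$ and $W\in\cL$ contains $H$.
They form a bundle over a Grassmannian, whose fiber over $H$ is the Lagrangian Grassmannian of $H^\perp/H$.
This bundle is projective and irreducible, and $\Sigma_c(P)$ is its image in $\cL$.

Taking $W/H$ transversal to $P/H$ shows that $\Sigma_{c-1}(P)\subsetneq\Sigma_c(P)$.
Since $\Sp(V)$ is transitive on $\cL$, we get $\dim\Sigma_{c-1}(P')=\dim\Sigma_{c-1}(P)<\dim\Sigma_c(P)$.
\end{proof}

\subsection{The $\J$-stratification}

Let $\cO$ be the ring of Witt vectors of $k$, let $\sigma$ be its Frobenius, and let $\Z_q\subset\cO$ be the ring of Witt vectors of $\F_q$.
Set $\Lambda=\cO^g\oplus\cO^g$ and $N=\Lambda[\frac1p]$.
For $x\in\cO[\frac1p]^g$, let $x'$ be the vector of its first $2r$ coordinates.
Let $x''$ be its last coordinate if $g$ is odd, and $x''=0$ if $g$ is even.
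Define
\begin{align*}
F(x,y)&=(-p\,\sigma(y),\sigma(x)),\\
\langle(x_1,y_1),(x_2,y_2)\rangle&=p^{-1}\psi(x_1',x_2')+\psi(y_1',y_2')+x_1''y_2''-y_1''x_2''.
\end{align*}
Then $\langle Fu,Fv\rangle=p\,\sigma(\langle u,v\rangle)$, and $-p^{-1}F^2$ acts as $\sigma^2$ on each coordinate.
So $(N,F,\langle\ ,\ \rangle)$ is the polarized supersingular isocrystal of rank $2g$.
We write $\Phi$ also for $-p^{-1}F^2$.

The dual lattice $\Lambda^\vee$ is the kernel of the surjection
$$\Lambda\longrightarrow V,\qquad(x,y)\longmapsto x'\bmod p.$$
This surjection commutes with $\Phi$, and $p\langle\ ,\ \rangle$ induces $\psi$ on $V$.
For $W\in\cL$, let $M_W\subset\Lambda$ be the inverse image of $W$.
It is a self-dual lattice.
It is stable under $F$ and $pF^{-1}$, because both operators map $\Lambda$ into $\Lambda^\vee$.
Hence $M_W$ is a point of the affine Deligne--Lusztig variety
$$X=\{M\subset N\text{ a lattice}\mid pM\subseteq FM\subseteq M,\ M^\vee=p^iM\text{ for some }i\in\Z\}.$$
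The family $W\mapsto M_W$ is the one that parametrizes a component of $\mathscr S_g^{\mathrm{eo}}$ in \cite{Harashita10}, \cite{Hoeve10} and \cite{KY24}.
Since $p\Lambda\subseteq\Lambda^\vee$, we have
\begin{equation}
\label{neighbors}
pM_W\subseteq M_{W'}\subseteq p^{-1}M_W\qquad(W,W'\in\cL).
\end{equation}

Set $\J=\{j\in\GSp(N)\mid jF=Fj\}$.

\begin{lemm}
\label{lift}
For every $\gamma\in\Sp(V_0)$, there is $j\in\J$ such that $jM_W=M_{\gamma W}$ for all $W\in\cL$.
\end{lemm}
\begin{proof}
As $\Sp_{2r}$ is smooth, $\gamma$ lifts to an element $\tilde\gamma\in\Sp_{2r}(\Z_q)$.
Let $j$ act by $\tilde\gamma$ on $x'$, by $\sigma(\tilde\gamma)$ on $y'$, and trivially on $x''$ and $y''$.
Then $j$ preserves $\langle\ ,\ \rangle$ and $\Lambda$, and it induces $\gamma$ on $V$.
It commutes with $F$ because $\sigma^2(\tilde\gamma)=\tilde\gamma$.
\end{proof}

For lattices $M',M\subset N$, write $\inv(M',M)=(a_1\ge\cdots\ge a_{2g})$ if $M'$ has a basis $(e_s)$ such that $(p^{a_s}e_s)$ is a basis of $M$.
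Set $\ell(M',M)=\length(M'/(M'\cap M))$.
Then
\begin{equation}
\label{lengths}
\ell(p^iM',M)=\sum_s\max(a_s-i,0)\qquad(i\in\Z),
\end{equation}
and these numbers determine $\inv(M',M)$.

Fix $L_0\in\cL(\F_q)$ and set $M_0=M_{L_0}$.
This lattice is $\Phi$-stable, that is, superspecial.
The group $\Sp(V_0)$ is transitive on $\cL(\F_q)$, so Lemma \ref{lift} gives
\begin{equation}
\label{rational lattices}
M_L\in\J M_0\qquad(L\in\cL(\F_q)).
\end{equation}
Following Chen and Viehmann \cite{CV18}, we attach to $M\in X$ the function
$$f_M\colon\J\longrightarrow\Z^{2g},\qquad j\longmapsto\inv(jM_0,M).$$
The \emph{$\J$-strata} are the non-empty fibers of $M\mapsto f_M$.
They are permuted by $\J$, since $f_{jM}(j')=f_M(j^{-1}j')$.
By definition, $W\sim_\J W'$ means that $f_{M_{W'}}=f_{jM_W}$ for some $j\in\J$.

\subsection{Relative endomorphism algebras and multilinear forms}

For $W\in\cL$ and $d\ge1$, let $\cI_d(W)$ be the $\F_q$-vector space of rational $d$-linear forms on $V$ whose restriction to $W^d$ is zero.
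Two points $W,W'$ lie in the same \emph{$d$-stratum} if $\cI_d(W')=\cI_d(\gamma W)$ for some $\gamma\in\Sp(V_0)$.

There are finitely many rational $d$-linear forms $\beta$, and each set
$$Z(\beta)=\{W\in\cL\mid\beta\in\cI_d(W)\}$$
is closed, being the zero locus of a section of a vector bundle.
Let $\cL_d^\circ$ be the complement of the union of those $Z(\beta)$ that differ from $\cL$.
In other words, $W\in\cL_d^\circ$ if and only if $\cI_d(W)$ consists of the rational forms that vanish on every Lagrangian.
This is an open dense $d$-stratum, which we call \emph{maximal}.

\begin{lemm}
\label{forms and endomorphisms}
Two points $W,W'\in\cL$ lie in the same $2$-stratum if and only if $\End(V_0,W)$ and $\End(V_0,W')$ are conjugate under $\Sp(V_0)$.
Moreover, $\cL_2^\circ=\{W\in\cL\mid\End(V_0,W)=\F_q\}$.
\end{lemm}
\begin{proof}
Sending $\alpha$ to the form $(u,v)\mapsto\psi(\alpha u,v)$ is an $\Sp(V_0)$-equivariant bijection from $\End(V_0)$ to the space of rational bilinear forms.
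It maps $\End(V_0,W)$ onto $\cI_2(W)$, because $W^\perp=W$.
This proves the first assertion.

Every line in $V$ is the intersection of the Lagrangians containing it.
So an endomorphism that preserves all Lagrangians is a scalar, which proves the second assertion.
\end{proof}

\subsection{Reformulation}
\label{reformulation}

For $W\in\cL$, set
$$\delta(W)=r-\max_{L\in\cL(\F_q)}\dim(W\cap L).$$
We study the $\J$-stratum of $M_W$ by projecting the lattices $jM_0$ to $V$.
This is a concrete form of the projections in the building that G\"ortz used to study $\J$-strata in \cite{Gortz19}.

\begin{prop}
\label{dictionary}
Let $W,W'\in\cL$.
\begin{enumerate}[(i)]
\item If $\dim(W\cap U)=\dim(W'\cap U)$ for every rational subspace $U\subseteq V$, then $M_W$ and $M_{W'}$ lie in the same $\J$-stratum.
\item If $W\sim_\J W'$, then $\delta(W)=\delta(W')$.
\end{enumerate}
\end{prop}
\begin{proof}
For a $\Phi$-stable lattice $M'\subset N$, let $U(M')$ be the image of $M'\cap\Lambda$ in $V$.
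It is a rational subspace.
Since $M_W$ is the full inverse image of $W$, there is an exact sequence
\begin{equation}
\label{exact}
0\longrightarrow M'\cap\Lambda^\vee\longrightarrow M'\cap M_W\longrightarrow U(M')\cap W\longrightarrow0.
\end{equation}
Elements of $\J$ commute with $\Phi$, so this applies to $M'=p^ijM_0$ for all $i\in\Z$ and $j\in\J$.

(i) By \eqref{exact}, we have $\ell(M',M_W)=\ell(M',\Lambda^\vee)-\dim(U(M')\cap W)$.
Hence $\ell(p^ijM_0,M_W)=\ell(p^ijM_0,M_{W'})$ for all $i$ and $j$.
By \eqref{lengths}, we get $f_{M_W}=f_{M_{W'}}$.

(ii) The image of $f_M$ is unchanged when $M$ is replaced by $jM$.
So it is enough to prove that
\begin{equation}
\label{delta formula}
\delta(W)=\min\Bigl\{\sum_s\max(a_s,0)\ \Big|\ (a_s)\in f_{M_W}(\J),\ \sum_sa_s=0\Bigr\}.
\end{equation}
Let $M'=jM_0$, and suppose that $(a_s)=\inv(M',M_W)$ has sum $0$.
Then $M'$ has the same volume as the self-dual lattice $M_W$.
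As $M'$ is self-dual up to a scalar, it is self-dual.
Hence $U(M')$ is isotropic, and it lies in some $L\in\cL(\F_q)$.
Using \eqref{exact}, we obtain
$$\sum_s\max(a_s,0)=\ell(M',M_W)=\ell(M_W,M')\ge\dim\bigl(W/(W\cap U(M'))\bigr)\ge\delta(W).$$
Conversely, for $L\in\cL(\F_q)$, the lattice $M_L$ is self-dual, lies in $\J M_0$ by \eqref{rational lattices}, and satisfies
\begin{equation}
\label{distance}
\ell(M_L,M_W)=r-\dim(W\cap L).
\end{equation}
So the value $\delta(W)$ is attained, and \eqref{delta formula} follows.
\end{proof}

\section{The refinement problem}
\label{section refinement}

For linear forms $\lambda_1,\ldots,\lambda_e$ on $V$, we write $\lambda_1\wedge\cdots\wedge\lambda_e$ for the $e$-linear form $(v_1,\ldots,v_e)\mapsto\det(\lambda_a(v_b))$.

\subsection{The case $d\ge r$}

\begin{theo}
\label{positive}
Assume that $d\ge r$.
If $\cI_d(W)=\cI_d(W')$, then $M_W$ and $M_{W'}$ lie in the same $\J$-stratum.
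Consequently, any two points $W,W'$ of one $d$-stratum satisfy $W\sim_\J W'$.
\end{theo}
\begin{proof}
We first note that $\cI_d(W)$ determines $\cI_e(W)$ for $1\le e\le d$.
Indeed, some rational linear form is nonzero on $W$.
So a rational $e$-linear form $\beta$ lies in $\cI_e(W)$ if and only if $\beta\otimes\lambda^{\otimes(d-e)}\in\cI_d(W)$ for every rational linear form $\lambda$.

Let $U\subseteq V$ be a rational subspace.
The rational linear forms vanishing on $U$ span $(V/U)^*$ over $k$.
Their restrictions to $W$ therefore span a space of dimension $r-\dim(W\cap U)$.
For $1\le e\le r$, this dimension is less than $e$ if and only if
$$\lambda_1\wedge\cdots\wedge\lambda_e\in\cI_e(W)$$
for all rational $\lambda_1,\ldots,\lambda_e$ vanishing on $U$.
As $r\le d$, it follows that $\cI_d(W)$ determines $\dim(W\cap U)$.
The first assertion now follows from Proposition \ref{dictionary} (i), and the second from the first and Lemma \ref{lift}.
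\end{proof}

\subsection{The case $d<r$}

In this subsection we find all values of $\delta$ on the maximal stratum.

\begin{theo}
\label{negative}
If $1\le d\le r$, then $\delta(\cL_d^\circ)=\{d,d+1,\ldots,r\}$.
\end{theo}

The main step is the next proposition.
The Lagrangian $P$ in it need not be rational, which will matter in \S\ref{section count}.

\begin{prop}
\label{generic}
Let $P\in\cL$ and $1\le d\le c\le r$.
Then $\cL_d^\circ\cap\Sigma_c(P)$ is open and dense in $\Sigma_c(P)$.
\end{prop}
\begin{proof}
The variety $\Sigma_c(P)$ is irreducible, and $\cL\setminus\cL_d^\circ$ is a finite union of closed sets $Z(\beta)\ne\cL$.
So it suffices to show that none of these contains $\Sigma_c(P)$.

If $Z(\beta)\ne\cL$, there are vectors $v_1,\ldots,v_d$ in some Lagrangian with $\beta(v_1,\ldots,v_d)\ne0$.
Their span $I$ is isotropic of dimension at most $d$.
Set
$$W=I+(P\cap I^\perp).$$
This subspace is isotropic.
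Since $P\cap I^\perp=(P+I)^\perp$, we have
$$\dim(P\cap I^\perp)=r-\dim I+\dim(I\cap P).$$
Moreover, $I\cap(P\cap I^\perp)=I\cap P$.
Hence $\dim W=r$ and $\dim(W\cap P)\ge r-\dim I\ge r-c$.
So $W\in\Sigma_c(P)$.
On the other hand, $W\notin Z(\beta)$, because $W$ contains $v_1,\ldots,v_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Let $d\le c\le r$.
By Proposition \ref{generic} and Lemma \ref{Schubert}, the set
$$\bigl(\cL_d^\circ\cap\Sigma_c(L_0)\bigr)\setminus\bigcup_{L\in\cL(\F_q)}\Sigma_{c-1}(L)$$
is a finite intersection of dense open subsets of $\Sigma_c(L_0)$.
So it contains a point $W$, and $\delta(W)=c$.

Conversely, suppose that $\delta(W)<d$.
Then the image of $W$ in $V/L$ has dimension less than $d$ for some $L\in\cL(\F_q)$.
As $d\le r$, we can choose linearly independent rational linear forms $\lambda_1,\ldots,\lambda_d$ vanishing on $L$.
The form $\lambda_1\wedge\cdots\wedge\lambda_d$ vanishes on $W$, but not on a Lagrangian transversal to $L$.
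Hence $W\notin\cL_d^\circ$.
\end{proof}

\begin{coro}
\label{refinement}
Theorems \ref{theorem A} and \ref{theorem B} hold.
\end{coro}
\begin{proof}
If $d\ge r$, then every $d$-stratum lies in one class for $\sim_\J$ by Theorem \ref{positive}.
If $d<r$, then $\cL_d^\circ$ meets at least $r-d+1\ge2$ classes, by Theorem \ref{negative} and Proposition \ref{dictionary} (ii).
This proves Theorem \ref{theorem B}.

Now take $d=2$.
The condition $2\ge r$ is equivalent to $g\le5$.
If $g\ge6$, choose $W_c\in\cL_2^\circ$ with $\delta(W_c)=c$ for $2\le c\le r$.
Theorem \ref{theorem A} then follows from Lemma \ref{forms and endomorphisms}.
\end{proof}

For the following example and remark, choose a symplectic basis of $V_0$, so that $V=k^r\oplus k^r$.
Each symmetric matrix $T\in\Mat_r(k)$ gives a Lagrangian $W_T=\{(u,Tu)\mid u\in k^r\}$.
Its intersection with the rational Lagrangian $L=k^r\oplus0$ is $\ker T$.

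\begin{exam}
Let $g=6$ or $7$.
Let $T$ be a general symmetric $3\times3$ matrix, and let $T'$ be a general one of rank $2$.
Then $\End(V_0,W_T)=\End(V_0,W_{T'})=\F_q$, whereas $\delta(W_T)=3$ and $\delta(W_{T'})=2$.
\end{exam}

\begin{rema}
\label{EO remark}
By \cite{Hoeve10}, the Ekedahl--Oort strata pull back to the fine Deligne--Lusztig varieties in $\cL$.
The open one is $\{W\mid W\cap\Phi W=0\}$.
It meets $\Sigma_{r-1}(L)$ if $r\ge2$.
To see this, take $\xi\in k\setminus\F_q$ and
$$T=\diag\left(\begin{pmatrix}1&\xi\\ \xi&\xi^2\end{pmatrix},\xi,\ldots,\xi\right).$$
Then $\det T=0$.
If $T^{(q)}$ is obtained by raising the entries of $T$ to the $q$-th power, then $\det(T-T^{(q)})=-(\xi-\xi^q)^r\ne0$, so $W_T\cap\Phi W_T=0$.

We may therefore add this open condition in the proof of Theorem \ref{negative} for $c=r-1$ and $c=r$.
So for $g\ge6$, the points $W_{r-1}$ and $W_r$ of Theorem \ref{theorem A} can be chosen in the same Ekedahl--Oort stratum.
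\end{rema}

\section{The $\J$-strata meeting the maximal stratum}
\label{section count}

Throughout this section, assume that $1\le d\le r$, and set $m=\lfloor\frac{r-d}4\rfloor$.

\subsection{Intersection patterns}

The \emph{pattern} of $W\in\cL$ is the function
$$\pi_W\colon\cL(\F_q)\longrightarrow\Z,\qquad L\longmapsto\dim(W\cap L).$$
We use the same term for Lagrangians in any symplectic space defined over $\F_q$.
We first construct many patterns, and then move them into the maximal stratum.

\begin{lemm}
\label{many patterns}
Assume that $m\ge1$.
The Lagrangians over $k$ of a symplectic space of dimension $8m$ defined over $\F_q$ have at least $q^{m^4}$ distinct patterns.
\end{lemm}
\begin{proof}
Write the space as $E\oplus E^*$ with $E=k^{2m}\oplus k^{2m}$, compatibly with the $\F_q$-structures.
A subspace $Y\subset E$ of dimension $2m$ gives the Lagrangian $\widetilde Y=Y\oplus\operatorname{Ann}(Y)$, which is rational if $Y$ is.
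For two such subspaces,
$$\dim(\widetilde Y\cap\widetilde Z)=\dim(Y\cap Z)+\dim E/(Y+Z)=2\dim(Y\cap Z).$$

For $T\in\Mat_{2m}(k)$, let $Y_T=\{(u,Tu)\mid u\in k^{2m}\}$.
Let $I,I'\subseteq\{1,\ldots,2m\}$ be subsets of the same size, and let $A$ be an $I\times I'$ matrix over $\F_q$.
The subspace
$$Z=\{(u,v)\in E\mid u_l=0\text{ for }l\notin I',\ v_I=Au_{I'}\}$$
is rational of dimension $2m$.
We have $Y_T\cap Z\ne0$ if and only if $\det(T_{I,I'}-A)=0$.
So the pattern of $\widetilde{Y_T}$ determines which of these determinants vanish.

Choose $\xi\in k$ that is not an eigenvalue of any $B\in\Mat_m(\F_q)$.
The matrices $(\xi-B)^{-1}$ are pairwise distinct, and $k$ is infinite.
So there are a row vector $\rho$ and a column vector $\kappa$ over $k$ such that the $q^{m^2}$ scalars
$$\theta(B)=\rho\,(\xi-B)^{-1}\kappa\qquad(B\in\Mat_m(\F_q))$$
are pairwise distinct.
Let $C\in\Mat_m(k)$ have all columns equal to $\kappa$, and let $C'\in\Mat_m(k)$ have all rows equal to $\rho$.
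For an $m\times m$ matrix $D=(D_{ab})$ whose entries are values of $\theta$, set
$$T=\begin{pmatrix}\xi\cdot1_m&C\\ C'&D\end{pmatrix}.$$
Take $I=\{1,\ldots,m,m+a\}$, $I'=\{1,\ldots,m,m+b\}$ and $A=\diag(B,0)$.
Then
$$\det(T_{I,I'}-A)=\det\begin{pmatrix}\xi-B&\kappa\\ \rho&D_{ab}\end{pmatrix}=\det(\xi-B)\,\bigl(D_{ab}-\theta(B)\bigr).$$
This is zero if and only if $D_{ab}=\theta(B)$.
Hence the pattern of $\widetilde{Y_T}$ determines $D$.
There are $(q^{m^2})^{m^2}$ choices of $D$.
\end{proof}

\begin{prop}
\label{extension}
Let $V=V_1\oplus V_2$ be an orthogonal decomposition into rational subspaces, with $\dim V_2=2c$ and $c\ge d$.
Let $U$ be a rational Lagrangian of $V_2$.
For every Lagrangian $W_1$ of $V_1$, there is $W\in\cL_d^\circ$ such that
$$\dim\bigl(W\cap(L_1\oplus U)\bigr)=\dim(W_1\cap L_1)$$
for all rational Lagrangians $L_1$ of $V_1$.
\end{prop}
\begin{proof}
Set $P=W_1\oplus U\in\cL$.
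The condition $W\cap U=0$ is open on $\Sigma_c(P)$.
It is satisfied by $W_1\oplus U'\in\Sigma_c(P)$, where $U'$ is a Lagrangian of $V_2$ transversal to $U$.
By Proposition \ref{generic}, there is therefore a point $W\in\cL_d^\circ\cap\Sigma_c(P)$ with $W\cap U=0$.

Taking orthogonal complements gives $W+U^\perp=V$, so $\dim(W\cap U^\perp)=r-c$.
Since $P\subseteq U^\perp$ and $\dim(W\cap P)\ge r-c$, it follows that $W\cap U^\perp=W\cap P$.
Hence the projection $U^\perp=V_1\oplus U\to V_1$ maps $W\cap U^\perp$ isomorphically onto $W_1$.
As $L_1\oplus U$ is the inverse image of $L_1$ under this projection, the assertion follows.
\end{proof}

\begin{coro}
\label{patterns on maximal stratum}
The points of $\cL_d^\circ$ have at least $p^{2m^4}$ distinct patterns.
\end{coro}
\begin{proof}
This is clear if $m=0$.
Otherwise, apply Proposition \ref{extension} with $c=r-4m\ge d$ to the Lagrangians given by Lemma \ref{many patterns}.
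\end{proof}

\subsection{The number of $\J$-orbits}

The goal of this subsection is the following theorem.

\begin{theo}
\label{count}
The maximal $d$-stratum $\cL_d^\circ$ meets at least $p^{2m^4-28g^2}$ classes for $\sim_\J$.
The lattices $M_W$ with $W\in\cL$ lie in at most $p^{g^4}$ distinct $\J$-strata.
\end{theo}

We first bound the number of patterns in one class.

\begin{lemm}
\label{patterns in one class}
For a fixed $W\in\cL$, the points $W'\in\cL$ with $W'\sim_\J W$ have at most $p^{28g^2}$ distinct patterns.
\end{lemm}
\begin{proof}
Let $R$ be the ring of $\cO$-linear endomorphisms of $M_0$ that commute with $F$.
It is an order in $\End(N,F)$, which is the algebra of $g\times g$ matrices over the quaternion division algebra over $\Q_p$.
So $R$ is free of rank $4g^2$ over $\Z_p$.

Let $W'\sim_\J W$, and choose $j\in\J$ with $f_{M_{W'}}=f_{j^{-1}M_W}$.
By \eqref{rational lattices}, we have $\inv(M_L,M_{W'})=\inv(jM_L,M_W)$ for every $L\in\cL(\F_q)$.
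So \eqref{distance} gives
\begin{equation}
\label{pattern from j}
\pi_{W'}(L)=r-\ell(jM_L,M_W).
\end{equation}
Taking $L=L_0$ and using \eqref{neighbors}, we also get $pM_W\subseteq jM_0\subseteq p^{-1}M_W$.
A second use of \eqref{neighbors} gives $p^2M_0\subseteq jM_0\subseteq p^{-2}M_0$.
Thus $j$ and $j^{-1}$ both lie in $p^{-2}R$.

Suppose that $j_1$ is attached in the same way to $W_1'\sim_\J W$, and that $j_1-j\in p^5R$.
Then $u=j^{-1}j_1$ lies in $1+p^3R$.
By \eqref{neighbors},
$$(u-1)M_L\subseteq(u-1)p^{-1}M_0\subseteq p^2M_0\subseteq pM_L$$
for every $L\in\cL(\F_q)$.
Hence $uM_L=M_L$, that is, $j_1M_L=jM_L$.
By \eqref{pattern from j}, we get $\pi_{W_1'}=\pi_{W'}$.
So the number of patterns is at most $\#(p^{-2}R/p^5R)=p^{28g^2}$.
\end{proof}

For the upper bound, we use a theorem of R\'onyai, Babai and Ganapathy \cite[Theorem 1.1]{RBG01}.
It states that, for polynomials $h_1,\ldots,h_t$ of degree at most $e$ in $n$ variables over a field, the set $\{i\mid h_i(x)=0\}$ takes at most $\binom{te+n}{n}$ values as $x$ runs over affine $n$-space.

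\begin{proof}[Proof of Theorem \ref{count}]
The first assertion follows from Corollary \ref{patterns on maximal stratum} and Lemma \ref{patterns in one class}.

For the second, represent $W\in\cL$ by a basis $(w_1,\ldots,w_r)\in V^r$, which has $n=2r^2$ coordinates.
Consider the polynomials
$$(\lambda_1\wedge\cdots\wedge\lambda_e)(w_{l_1},\ldots,w_{l_e}),$$
where $1\le e\le r$, $l_1<\cdots<l_e$, and $\lambda_1,\ldots,\lambda_e$ are rational linear forms.
They have degree at most $r$, and their number $t$ satisfies $t\le(1+q^{2r})^r\le q^{3r^2}$.
As in the proof of Theorem \ref{positive}, knowing which of them vanish determines $\dim(W\cap U)$ for every rational subspace $U$.
By Proposition \ref{dictionary} (i), this determines the $\J$-stratum of $M_W$.
So the number of these strata is at most
$$\binom{tr+n}{n}\le(tr+1)^n\le\bigl(q^{4r^2}\bigr)^{2r^2}=p^{16r^4}\le p^{g^4},$$
as claimed.
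\end{proof}

\end{document}
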